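\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}

\title[Stable finiteness for solvable Lie groups]
{On stable finiteness and projections for $C^*$-algebras of solvable
Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~and D.~Belti\c t\u a proved that the $C^*$-algebra of a simply connected
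solvable Lie group whose dimension is not a multiple of $4$ is stably finite
exactly when it is stably projectionless. We give a short proof of this
theorem. It depends on the sign by which complex conjugation acts on $K_0$.
By rescaling one-parameter automorphism groups to trivial ones, we read this
sign off the abelian group of the same dimension. We also verify that the
equivalence fails in every dimension $4k$.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$-algebra whose matrix algebras contain no nonzero projections is stably
finite, but the converse is false in general. Following their work on
quasidiagonality \cite{BB18}, I.~and D.~Belti\c t\u a found in \cite{BB21}
that for solvable Lie groups $G$ the validity of the converse depends on
$\dim G$ modulo~$4$. This note contains short proofs of both halves of their
result:
\begin{enumerate}[(1)]
\item If $\dim G\notin4\ZZ$, then stable finiteness of $C^*(G)$ is equivalent
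to the absence of nonzero projections in its matrix algebras
(Theorem~\ref{main}, which is \cite[Th.~3.1]{BB21}).
\item In each dimension $4k\ge4$ there are two exponential Lie groups whose
$C^*$-algebras contain nonzero projections, one of these algebras being stably
finite and the other not (Proposition~\ref{sharp}).
\end{enumerate}

The substance of (1) is that complex conjugation of functions on $G$ acts as
$-1$ on $K_0(C^*(G))$ if $\dim G\in4\ZZ+2$. In \cite{BB21} this is obtained by
following the conjugation through each stage of Rieffel's construction
\cite{Ri82} of Connes' Thom isomorphism. One needs sign rules for the index and
exponential maps, ``real'' versions of the Wiener--Hopf extension and of the
identification of its ideal, and a recursion that alternates between $K_0$
and~$K_1$. The sign can also be extracted from the Thom isomorphism in real
$K$-theory, for which see \cite{Sc93}, but that theorem already encodes it.

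The proof below uses none of these. We connect $C^*(H\rtimes\RR)$ and
$C^*(H\times\RR)$ by two evaluation maps. These commute with conjugation by
their very definition, and their kernels have zero $K$-theory. Hence $G$ can be
replaced by $\RR^{\dim G}$, where the sign comes from the Hopf line bundle.
The complex theorem of Connes \cite{Co81}, on which \cite{BB21} also rests, is
needed only in a vanishing form that involves neither conjugations nor signs.

Several ideas are borrowed. The use of the projection $p\oplus\overline p$ and
the criterion in Lemma~\ref{finite} are from \cite{BB21}, the latter being
related to \cite[Lemma~1.5]{Sp88}. Rescaling an action of $\RR$ is a classical
device: see Fack and Skandalis \cite{FS81}, and especially Elliott, Natsume
and Nest \cite{ENN93}, who describe Connes' isomorphism by this deformation.
Baum and Karoubi \cite{BK04} likewise derive a statement on real $K$-theory
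from the vanishing of complex $K$-groups. Our contribution is the observation
that the deformation makes all the tracking of signs in \cite{BB21}
unnecessary. No result of \cite{BB21} is used in the proofs.

Section~\ref{tools} lists the standard facts we quote and determines the sign.
Section~\ref{sec-main} deduces the theorem. Section~\ref{examples}, which is
not needed for~(1), treats the dimensions divisible by~$4$.

\subsection*{General notation}
Solvable Lie groups are assumed to be connected and simply connected. We write
$\widetilde\Ac$ for the $C^*$-algebra $\Ac$ with a unit adjoined, $\sim$ for
Murray--von Neumann equivalence, and $\Kc$ for the compact operators on a
separable infinite-dimensional Hilbert space. The algebra $\Ac$ is
\emph{stably finite} if every isometry in every $M_k(\widetilde\Ac)$ is
unitary. It is \emph{stably projectionless} if no $M_k(\Ac)$ contains a
nonzero projection.

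\section{$K$-theoretic tools and complex conjugation}\label{tools}

\subsection{Quoted results}
Besides the basic properties of complex $K$-theory, such as homotopy
invariance and the six-term exact sequence \cite{RLL00}, we use the following
facts.

\begin{enumerate}[(A)]
\item\label{bott} \emph{Bott periodicity} \cite[Ch.~II]{At67}.
Let $L$ be the Hopf line bundle on $S^2$, and put
$b:=[L]-1\in\widetilde K^0(S^2)=K_0(\Cc_0(\RR^2))$. Then $b^2=0$ in
$K^0(S^2)$. The group $K_0(\Cc_0(\RR^n))$ is zero for odd $n$. For $n=2m$ it
is infinite cyclic, generated by the $m$-fold external product
$b\times\dots\times b$.

\item\label{thom} \emph{Connes' theorem} (\cite{Co81},
\cite[Th.~10.2.2]{Bl98}). For any continuous action of $\RR$ on a
$C^*$-algebra $\Ic$, one has $K_j(\Ic\rtimes\RR)\simeq K_{1-j}(\Ic)$ for
$j=0,1$. We need only the consequence that $K_*(\Ic)=0$ implies
$K_*(\Ic\rtimes\RR)=0$.

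\item\label{crossed} \emph{Crossed products}
\cite[Prop.~3.19 and~3.11]{Wi07}. Full crossed products preserve equivariant
short exact sequences. For a semidirect product $H\rtimes_\theta T$ of locally
compact groups, one has $C^*(H\rtimes_\theta T)\simeq C^*(H)\rtimes_\alpha T$.
Here $\alpha_t(f)=\sigma(t)\,f\circ\theta_t^{-1}$, where $\sigma(t)>0$ is the
constant that makes $\alpha_t$ isometric on $L^1(H)$. The isomorphism takes
$F\in\Cc_c(H\rtimes_\theta T)$ to the function $t\mapsto\sigma(t)F(\cdot,t)$.
\end{enumerate}

\subsection{Stable finiteness in terms of $K_0$}

\begin{lemma}\label{finite}
A $C^*$-algebra $\Ac$ fails to be stably finite if and only if some $M_k(\Ac)$
contains a projection $q\ne0$ with $[q]=0$ in $K_0(\Ac)$.
\end{lemma}

\begin{proof}
Let $v\in M_k(\widetilde\Ac)$ be a nonunitary isometry. Its scalar part is an
isometry in $M_k(\CC)$, hence a unitary. So the nonzero projection
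$q:=\one_k-vv^*$ lies in $M_k(\Ac)$, and $[q]=[v^*v]-[vv^*]=0$.

Conversely, $[q]=0$ means that $q\oplus\one_r\sim\zero_k\oplus\one_r$ in
$M_{k+r}(\widetilde\Ac)$ for some $r$. The projection $(\one_k-q)\oplus\zero_r$
is orthogonal to both sides. Adding it gives
$\one_{k+r}\sim(\one_k-q)\oplus\one_r$, which for $q\ne0$ yields a nonunitary
isometry.
\end{proof}

\subsection{Conjugation and rescaled actions}
A \emph{conjugation} of a $C^*$-algebra $\Ac$ is a conjugate-linear
$*$-automorphism $a\mapsto\overline a$ whose square is the identity. Applied
entrywise to matrices over $\widetilde\Ac$, it induces an involution
$x\mapsto\overline x$ of $K_0(\Ac)$ with $\overline{[p]}=[\overline p]$. If a
$*$-morphism commutes with conjugations, then so does its induced map on $K_0$.

For a locally compact group $H$, pointwise complex conjugation on $L^1(H)$
extends to $C^*(H)$. Indeed, the $C^*$-norm is the largest $C^*$-seminorm on
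$L^1(H)$, and $f\mapsto\|\overline f\|$ is a $C^*$-seminorm as well. For the
same reason, a conjugation of $\Bc$ that commutes with an action of a group $T$
gives a conjugation of $\Bc\rtimes T$, defined pointwise on $L^1(T,\Bc)$. Since
$\sigma$ is real valued, the action $\alpha$ and the isomorphism in
\eqref{crossed} commute with these conjugations.

The next lemma is the main step.

\begin{lemma}\label{rescale}
For every continuous action $\theta$ of $\RR$ by automorphisms of a locally
compact group $H$, there is a group isomorphism
\[
K_0(C^*(H\rtimes_\theta\RR))\simeq K_0(C^*(H\times\RR))
\]
that commutes with conjugation.
\end{lemma}

\begin{proof}
Let $\alpha$ be the action on $\Ac:=C^*(H)$ from \eqref{crossed}. Give
$\Bc:=\Cc([0,1],\Ac)$ the pointwise conjugation and the continuous action
\[
(\beta_t f)(s):=\alpha_{st}(f(s)),\qquad t\in\RR,\ s\in[0,1],
\]
which commutes with that conjugation. Evaluation at $s=0$ carries $\beta$ to
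the trivial action on $\Ac$, and evaluation at $s=1$ carries it to $\alpha$.
By \eqref{crossed} we obtain surjective $*$-morphisms
\[
C^*(H\times\RR)\xleftarrow{\ \pi_0\ }\Bc\rtimes_\beta\RR
\xrightarrow{\ \pi_1\ }C^*(H\rtimes_\theta\RR)
\]
with $\ker\pi_s=\Ic_s\rtimes_\beta\RR$, where
$\Ic_s:=\{f\in\Bc\mid f(s)=0\}$ for $s=0,1$. Being given by evaluation, both
morphisms commute with conjugation.

Each $\Ic_s$ is isomorphic to the contractible $C^*$-algebra
$\Cc_0((0,1],\Ac)$, so $K_*(\Ic_s)=0$. Then $K_*(\ker\pi_s)=0$ by \eqref{thom},
and the six-term exact sequence shows that $K_0(\pi_s)$ is bijective. The
required isomorphism is $K_0(\pi_0)\circ K_0(\pi_1)^{-1}$.
\end{proof}

\begin{proposition}\label{sign}
Let $G$ be a solvable Lie group of dimension $n$.
\begin{enumerate}[\rm(i)]
\item If $n$ is odd, then $K_0(C^*(G))=0$.
\item If $n=2m$, then $K_0(C^*(G))\simeq\ZZ$, and $\overline x=(-1)^mx$ for all
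$x\in K_0(C^*(G))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1 (reduction to $\RR^n$):
If $n\ge1$, the Lie algebra of $G$ has an ideal of codimension one, namely any
hyperplane containing the derived algebra. As $G$ is simply connected, it
follows that $G\simeq N\rtimes\RR$ for a solvable Lie group $N$ of dimension
$n-1$. For any $j\ge0$, Lemma~\ref{rescale} with $H=N\times\RR^j$ allows us to
replace $G\times\RR^j$ by $N\times\RR^{j+1}$ without changing $K_0$ or its
involution. After $n$ such replacements, $G$ has become $\RR^n$.

Step 2 (the group $\RR^n$):
The Fourier transform identifies $C^*(\RR^n)$ with $\Cc_0(\RR^n)$, so the
$K_0$-groups are given by \eqref{bott}. Under this identification the
conjugation sends $f$ to the function $\xi\mapsto\overline{f(-\xi)}$.

Let $n=2m$. The map $\xi\mapsto-\xi$ is joined to the identity by a path of
rotations, so it acts trivially on $K_0$. Our involution is therefore the usual
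complex conjugation of vector bundles. Since $b^2=0$, we have
\[
[\overline L]=[L]^{-1}=(1+b)^{-1}=1-b,
\]
so conjugation of bundles sends $b$ to $-b$. It respects tensor products, hence
it multiplies the generator $b\times\dots\times b$ by $(-1)^m$.
\end{proof}

\section{Solvable Lie groups of dimension not divisible by four}
\label{sec-main}

\begin{theorem}\label{main}
If $G$ is a solvable Lie group and $\dim G\notin4\ZZ$, then the following
assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $C^*(G)$ is stably finite.
\item $C^*(G)$ is stably projectionless.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): This is immediate from Lemma~\ref{finite}.

(i)$\Rightarrow$(ii): As $\dim G\notin4\ZZ$, Proposition~\ref{sign} gives
$x+\overline x=0$ for every $x\in K_0(C^*(G))$. Thus $[p\oplus\overline p]=0$
for every projection $p\in M_k(C^*(G))$. By (i) and Lemma~\ref{finite} we have
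$p\oplus\overline p=0$, so $p=0$.
\end{proof}

\section{Examples}\label{examples}

We now show that the hypothesis on the dimension cannot be relaxed. The groups
$G_d$ below are semidirect products of Heisenberg groups with $\RR$ and belong
to the family studied in \cite[\S4.2]{BB21}. The $K$-theoretic argument follows
the idea of \cite[Th.~3.10]{BB21}, and this particular choice of groups makes
the ideals explicit.

For $d\ge0$, let the vector group $W:=\RR^d\times\RR$ act on
$V:=\RR^d\times\RR$ by
\[
(y,t)\cdot(x,z):=e^t(x,\,z+\langle x,y\rangle),
\]
and set $G_d:=V\rtimes W$. This is a solvable Lie group of dimension $2d+2$. It
is exponential, since the adjoint operators of its Lie algebra have real
spectrum. By \eqref{crossed} and the Fourier transform on $V$, we have
$C^*(G_d)\simeq\Cc_0(V^*)\rtimes W$ for the dual action
\[
(y,t)\cdot(\xi,\zeta)=e^{-t}(\xi-\zeta y,\,\zeta).
\]
The orbit maps of $(0,\pm1)$ are homeomorphisms of $W$ onto the half-spaces
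$U_\pm:=\{\pm\zeta>0\}$. The Stone--von Neumann theorem
$\Cc_0(W)\rtimes W\simeq\Kc(L^2(W))$ (see \cite[Th.~4.24]{Wi07}) then shows
that the ideals $\Jc_\pm:=\Cc_0(U_\pm)\rtimes W$ are isomorphic to $\Kc$.
Conjugation interchanges them, because $-U_+=U_-$. Fix a minimal projection
$p_d\in\Jc_+$, so that $\overline{p_d}$ is a minimal projection in $\Jc_-$.

On the remaining hyperplane $\zeta=0$ the variable $y$ acts trivially. Hence
there is an exact sequence
\begin{equation}\label{ext}
0\to\Jc_+\oplus\Jc_-\to C^*(G_d)\to C^*(Q_d\times\RR^d)\to0,
\end{equation}
where $Q_d:=\RR^d\rtimes\RR$, with $\RR$ acting by dilations.

\begin{proposition}\label{sharp}
Let $k\ge1$. The exponential Lie groups $G_{2k-1}$ and $G_0\times G_{2k-2}$
have dimension $4k$, and the $C^*$-algebra of each has an ideal isomorphic to
$\Kc$. In particular, neither algebra is stably projectionless. Moreover:
\begin{enumerate}[\rm(i)]
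\item $C^*(G_{2k-1})$ is stably finite.
\item $C^*(G_0\times G_{2k-2})$ is not stably finite.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $C^*(G_0\times G_{2k-2})\simeq C^*(G_0)\otimes C^*(G_{2k-2})$, so the
ideals $\Jc_+$ and their tensor products prove the first claim.

(i) Put $d:=2k-1$. Proposition~\ref{sign} gives $K_0(C^*(G_d))\simeq\ZZ$ and
$[\overline{p_d}]=[p_d]$. It also shows that the quotient in \eqref{ext} has
zero $K_0$, since $\dim(Q_d\times\RR^d)=2d+1$. By exactness, $K_0(C^*(G_d))$ is
generated by $[p_d]$ and $[\overline{p_d}]$. So $[p_d]$ is a generator of this
infinite cyclic group.

The quotient in \eqref{ext} is isomorphic to $\Cc_0(\RR^d,C^*(Q_d))$, and it is
stably projectionless. Indeed, the norm of a continuous projection-valued
function on $\RR^d$ is constant, and $d\ge1$, so such a function vanishes at
infinity only if it is zero. Thus any nonzero projection $q\in M_r(C^*(G_d))$
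lies in $M_r(\Jc_+)\oplus M_r(\Jc_-)$. It is then a sum of $\ell\ge1$
orthogonal projections, each equivalent to $p_d$ or to $\overline{p_d}$. Hence
$[q]=\ell[p_d]\ne0$, and Lemma~\ref{finite} applies.

(ii) As $\dim G_0=2$, Proposition~\ref{sign} shows that the nonzero projection
$p_0+\overline{p_0}$ has class zero in $K_0(C^*(G_0))$. Its image under the
injective $*$-morphism $a\mapsto a\otimes p_{2k-2}$ is again a nonzero
projection of class zero. Now use Lemma~\ref{finite}.
\end{proof}

\begin{remark}
It is shown in \cite[Prop.~4.4]{BB21} that $C^*(G_{2k-1})$ is even
AF-embeddable. That refinement is not reproved here.
\end{remark}

\end{document}
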